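# The exact order needed to continue degenerate periodic orbits from a resonant torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an approximate periodic orbit of order $r$, bifurcating from a completely resonant lower dimensional torus, continues analytically for every remainder of order $r+1$. The criterion is necessary and sufficient, is decided by a finite computation, and gives the optimal error exponent. It needs no twist or Melnikov condition. It replaces the spectral criterion of Sansottera, Danesi, Penati and Paleari, which we show to be false as stated. We also prove stability results without spectral gap assumptions, and classify multibreathers with arbitrary holes in Klein–Gordon chains.

## 1. Setting and previous results

Consider a real-analytic Hamiltonian
$$H=h(I)+g(z)+\varepsilon H_1(I,\varphi,z,\varepsilon),\qquad g=\tfrac12\sum_{j=1}^{n_2}\Omega_j(\xi_j^2+\eta_j^2)+O(|z|^3),\tag{1}$$
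with $\varphi\in\mathbb T^{n_1}$, $n_1\ge2$, and real canonical variables $z=(\xi,\eta)$. Suppose $\nabla h(I^*)=\omega\mathbf k$, with $\omega>0$ and $\mathbf k\in\mathbb Z^{n_1}$ primitive. At $\varepsilon=0$ the torus $\{I=I^*,z=0\}$ is filled with orbits of period $T=2\pi/\omega$. The following conditions are assumed only where stated.

- **(T)** Twist: $C=D^2h(I^*)$ is invertible.
- **(M)** First Melnikov condition: $\inf_j\operatorname{dist}(\Omega_j,\omega\mathbb Z)>0$.

Choose angles $(q_1,q)$ with unperturbed frequencies $(\omega,0)$, and conjugate actions $(p_1,p)$ vanishing on the torus. On the section $q_1=0$ use the coordinates $x=(q,p_1,p,z)$, of dimension $d=2(n_1+n_2)-1$. As in [1], the period map is
$$\Upsilon_H(x,\varepsilon)=\big(q_1(T)-2\pi,\ q(T)-q(0),\ p(T)-p(0),\ z(T)-z(0)\big).$$
By conservation of energy, its zeros are the $T$-periodic orbits near the torus.

Put $s=r+1$. A normal form of order $r$ gives
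$$H=Z+\varepsilon^sR$$
and an analytic curve $x^*(\varepsilon)$ of zeros of $\Upsilon_Z$, with $x^*(0)$ on the torus. We use only this decomposition, which exists for every analytic approximate orbit of order $r$ (Section 4). As in [1], we assume that $M(\varepsilon)=\partial_x\Upsilon_Z(x^*(\varepsilon),\varepsilon)$ is invertible for small $\varepsilon\ne0$. Define $\kappa$ by $\|M^{-1}\|\asymp|\varepsilon|^{-\kappa}$.

**Continuation.** The best previous results that I know are sufficient conditions.

- Theorem 2.1 of [1], which extends [2] and is applied in [3], assumes (T), (M) and the second Melnikov condition. It asserts continuation when the eigenvalues of $M$ are $\gtrsim|\varepsilon|^\alpha$ and $2\alpha<r+1$. Its proof uses Lemma A.1 of [1], a bound for the norm by the spectral radius, which fails for non-normal matrices. Section 5 gives a counterexample to the theorem itself. The Newton–Kantorovich argument of [1] is valid when $r+1>2\kappa$, which is also the classical Hensel–Tougeron condition [4].
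- Cândido, Llibre and Novaes [5] obtain continuation for $r+1>2\kappa-\nu$, when the Lyapunov–Schmidt reduced map is $O(\varepsilon^\nu)$. Their statement also allows equality, but the same counterexample excludes that case.
- Stiefenhofer [6] lowers the required order for abstract equations, in the best case to $\kappa+1$, under extra hypotheses on the nonlinear terms.

**Stability.** The nondegenerate case is treated in [7]. For degenerate orbits, [1, Theorem 2.3] requires distinct approximate exponents with quantitative gaps. Infinite lattices are not covered by that method, as noted in [3].

**Klein–Gordon chains.** Pelinovsky and Sakovich [8] determine the stability of in-phase and anti-phase multibreathers with holes, for even potentials. They leave open whether other phase configurations persist. Koukouloyannis [9] excludes other phases when the excited sites are adjacent.

## 2. Results

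Put $F(y,\varepsilon)=\Upsilon_Z(x^*(\varepsilon)+y,\varepsilon)$. Expand its local inverse in homogeneous polynomials:
$$\psi_\varepsilon(u)=\sum_{k\ge1}\psi_k(u),\qquad \psi_1=M^{-1}u,\qquad \psi_k=-M^{-1}\big[F(\psi_1+\dots+\psi_{k-1},\varepsilon)\big]_{\deg k}.$$
The coefficients of $\psi_k$ are meromorphic in $\varepsilon$. Define $a_k\in\mathbb Z\cup\{-\infty\}$ by $\|\psi_k\|\asymp|\varepsilon|^{-a_k}$, and set
$$\theta_N=\max_{k\le N}\frac{a_k}{k},\qquad \theta=\sup_N\theta_N,\qquad \beta=\inf_k\,(ks-a_k).$$
Thus $\theta_1=\kappa\ge0$, and each $\theta_N$ is computed from finitely many Taylor coefficients of $F$. If $\theta<s$, then $\beta$ is an integer and $\beta\ge s-\theta>0$.

**Definition.** The orbit $x^*$ is *robust at order $r$* if the following holds for every real-analytic $R$. For small $\varepsilon>0$, the period map of $Z+\mu\varepsilon^{r+1}R$ has a zero $x(\varepsilon,\mu)$, holomorphic in $|\mu|\le1$, such that $x(\varepsilon,0)=x^*(\varepsilon)$ and $x(\varepsilon,\mu)\to x^*(0)$ uniformly as $\varepsilon\to0$.

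This is the kind of continuation that contraction and Newton arguments produce. An orbit that is not robust may still survive in a weaker sense, for example by symmetry or by a degree argument.

**Theorem 1 (continuation).** *Without any twist or Melnikov condition, the following are equivalent.*

- (a) *$x^*$ is robust at order $r$.*
- (b) *$\theta<r+1$.*
- (c) *$(1+1/N)\,\theta_N<r+1$ for some $N\ge1$.*
- (d) *This inequality holds for $N=N_*:=(d+1)^2(s+1)s^{2d+1}$.*

*When they hold, $x(\varepsilon,\mu)$ is jointly analytic, real for real arguments, and a nondegenerate zero for $\varepsilon\neq0$. It satisfies*
$$x(\varepsilon,\mu)-x^*(\varepsilon)=O(\varepsilon^\beta),$$
*and the exponent $\beta$ is attained for some $R$. For each $\gamma\in(\theta,s)$ and small $\varepsilon\ne0$, it is the only zero in the component of $\{|\Upsilon_Z|<|\varepsilon|^\gamma\}$ containing $x^*$.*

*In all cases $\theta$ is rational, and for every $N$*
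$$\theta_N\le\theta\le\theta_N+\frac{\theta_N-\nu}{N}.\tag{2}$$
*Here $\nu=0$ in general, and $\nu=1$ under (T) and (M). The upper bound with $\nu=1$ is attained for every $N$ and every $\kappa\ge1$.*

The conditions $r+1>2\kappa$ and $r+1>2\kappa-\nu$ correspond to $N=1$. Larger $N$ can halve the required order. In Theorem 3, order $r=\kappa$ suffices, whereas those conditions need $r\ge2\kappa-\nu$.

For stability we allow $n_2=\infty$, with $z\in\ell^2$ and bounded $\Omega_j$. Under (T) and (M), the $T$-periodic orbits near the torus are the critical points of an analytic function $W(\sigma,\varepsilon)$ of the mean phases $\sigma\in\mathbb T^{n_1}$. Theorem 1 extends to this setting (Section 5).

If $C$ is definite with sign $\varsigma=\pm1$, let $m$ be the number of negative eigenvalues of $\varsigma\nabla^2W$ at an orbit. Let $n_u$ be the number of Floquet multipliers of modulus greater than 1, with multiplicity. We use the following terms.

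- An orbit is *nondegenerate* if $\dim\ker\nabla^2W=1$.
- It is *linearly stable* if the multiplier 1 has algebraic multiplicity two, and the monodromy has bounded powers on the complementary spectral subspace.
- $H$ is *reversible* if it is invariant under $(I,\varphi,\xi,\eta)\mapsto(I,-\varphi,\xi,-\eta)$. Its orbits with $\sigma\in\{0,\pi\}^{n_1}$ are then called *symmetric*.

**Theorem 2 (stability).** *Let $C$ be definite, let $\inf_{j,l}\operatorname{dist}(\Omega_j+\Omega_l,\omega\mathbb Z)>0$, and let $\varepsilon\neq0$ be small.*

- (a) *Every $T$-periodic orbit near the torus has $n_u\le m$. In particular, at least one has all its multipliers on the unit circle. A nondegenerate orbit with $m=0$ is linearly stable.*
- (b) *Symmetric orbits have $n_u=m$.*
- (c) *If $\theta<r+1$, the true and the approximate orbit have the same $m$.*
- (d) *Let $Z,R$ be reversible and $x^*$ symmetric. Then $H$ has a symmetric orbit within $O(\varepsilon^{r+1})$ of $x^*$. The two orbits have the same $n_u$ for every reversible $R$ if and only if $\kappa<r+1$.*

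No simplicity or separation of the exponents is assumed. A criterion without sign conditions is given at the end of Section 6.

Finally, consider the infinite chain
$$\ddot u_n+V'(u_n)=\varepsilon(u_{n+1}-2u_n+u_{n-1}),$$
with $V$ real-analytic, $V'(0)=0$ and $V''(0)=1$. Let $U(\omega t)$ be an uncoupled oscillation of minimal period $T$, with its maximum at $0$, and write $U(\tau)=\sum_{k\ge0}c_k\cos k\tau$. Assume that $2/\omega\notin\mathbb Z$, and that the derivative of the frequency with respect to the energy is nonzero, with sign $\varsigma$.

Excite $n_1$ sites with this oscillation, at arbitrary successive distances $L_1,\dots,L_{n_1-1}\ge1$. Put
$$f_L(\phi)=\frac12\sum_{k\ge1}\frac{k\,c_k^2}{(1-k^2\omega^2)^{L-1}}\sin k\phi .$$

**Theorem 3 (chains).**

- (a) *Suppose the zeros of each $f_{L_j}$ are simple. For small $\varepsilon\ne0$, the $T$-periodic orbits near the torus correspond bijectively, through their limiting phase differences, to the tuples $(\phi_j)$ with $f_{L_j}(\phi_j)=0$. Each has $\theta=\kappa=\max_jL_j$ and*
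$$n_u=\#\{j:\ \varsigma\,\varepsilon^{L_j}f_{L_j}'(\phi_j)<0\}.$$
*It is linearly stable if this number is zero.*
- (b) *If $\omega>1$, every $f_L$ has only the zeros $0$ and $\pi$, both simple. Thus there are exactly $2^{n_1-1}$ orbits, for every pattern of holes.*
- (c) *Suppose $k_*$ is the unique minimizer of $|1-k^2\omega^2|$ among the $k\ge1$ with $c_k\neq0$. For large $L$, $f_L$ has exactly $2k_*$ zeros, all simple, close to the multiples of $\pi/k_*$. In particular, the nearest-neighbour Morse chain has linearly stable multibreathers with phase differences close to $\pm\pi/2$.*

The use of the Taylor coefficients of an inverse branch goes back to Smale's work on Newton's method [10]. The variational reduction is classical [11, 7]. Counting crossings of Hermitian eigenvalue curves follows [12, 13].

## 3. Four lemmas on analytic maps

In this section $F(y,\varepsilon)$ is any holomorphic germ from $\mathbb C^d\times\mathbb C$ to $\mathbb C^d$ with $F(0,\varepsilon)=0$ and $\det\partial_yF(0,\varepsilon)\not\equiv0$. Define $\psi,a_k,\theta_N,\theta,\beta$ as above. Let $\mathcal U$ be a small ball about $y=0$.

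Call a power series in $v$ *$N$-bounded* if its coefficients of degree at most $N$ stay bounded as $\varepsilon\to0$. Then $\theta_N$ is the least $\gamma$ for which $\psi_\varepsilon(|\varepsilon|^\gamma v)$ is $N$-bounded. In particular, $\theta_N$ is unchanged by analytic changes of the coordinate $y$.

**Lemma 1.** *If $\partial_y^2F=O(\varepsilon^\nu)$ with $0\le\nu\le\kappa$, then (2) holds. For every $\gamma>\theta$ and small complex $\varepsilon\ne0$, the map $\psi_\varepsilon$ extends holomorphically to $|u|<2|\varepsilon|^\gamma$. It tends to $0$ uniformly there as $\varepsilon\to0$.*

*Proof.* Put $t=|\varepsilon|^{\theta_N}$ and $\Psi(v)=\sum_{k\le N}\psi_k(tv)$. The coefficients of $\Psi$ are bounded, so $\Psi$ maps a fixed ball $|v|\le c_0$ into $\mathcal U$. Write
$$F(\Psi(v),\varepsilon)=tv+E(v).$$
By construction, $E$ contains only terms of degree greater than $N$. The linear part of $F$ contributes no such terms, and the nonlinear part of $F$ is $O(\varepsilon^\nu)$ on $\mathcal U$. Cauchy's estimates therefore give
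$$\|DE(v)\|\le K|\varepsilon|^\nu|v|^N\qquad(|v|\le c_0/2).$$

Let $b=c_1(t|\varepsilon|^{-\nu})^{1/N}\le c_1$, with $c_1$ a small constant. Then $\|DE\|\le t/2$ on $|v|\le b$. By contraction, $tv+E(v)=u$ has a holomorphic solution $v(u)$ for $|u|<tb/2$.

Hence $\Psi(v(u))$ extends $\psi_\varepsilon$, with values in $\mathcal U$, to a ball of radius $c|\varepsilon|^{\gamma_N}$, where $\gamma_N=\theta_N+(\theta_N-\nu)/N$. Cauchy's estimates give $a_k\le k\gamma_N$ for all $k$, which is (2).

In particular $\theta<\infty$ and $\gamma_N\to\theta$. For the last claims, choose $N$ with $\gamma_N<\gamma$ and apply Schwarz's lemma. ∎

An *unfolding* of $F$ is a holomorphic germ $\mathcal F(y,\varepsilon,w)$, with finitely many parameters $w$, such that $\mathcal F(y,\varepsilon,0)=F$. Call it *complete* if $\partial_w\mathcal F(0,0,0)$ is invertible. Let $y=\hat\psi_\varepsilon(w)$ be the local solution of $\mathcal F=0$. Define $\hat a_k,\hat\theta_N,\hat\beta$ from its Taylor series in $w$.

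**Lemma 2.**

- (i) *$\hat\theta_N\le\theta_N$, and $\hat\beta\ge\beta$ if $s>\theta$. Both are equalities for a complete unfolding.*
- (ii) *Let $\theta<\gamma<\gamma'$. For small $\varepsilon\neq0$, $\hat\psi_\varepsilon(w)$ extends to $|w|\le|\varepsilon|^{\gamma'}$, holomorphically in $(\varepsilon,w)$, and tends uniformly to $0$. It is a nondegenerate zero of $\mathcal F$, and the only zero in the component of $\{|F|<|\varepsilon|^\gamma\}$ containing $0$.*

*Proof.* Write $\mathcal F=F+A(y,\varepsilon,w)w$, with $A$ a holomorphic matrix.

(i) We have $\hat\psi_\varepsilon(tv)=\psi_\varepsilon(t\chi(v))$, where the series $\chi$ solves
$$\chi=-A\big(\psi_\varepsilon(t\chi),\varepsilon,tv\big)\,v.$$
Take $t=|\varepsilon|^{\theta_N}$ and solve degree by degree. This shows that $\chi$ is $N$-bounded, and hence so is $\hat\psi_\varepsilon(tv)$.

Now take $t=\varepsilon^s$. All coefficients of $\psi_\varepsilon(tv)$ are $O(\varepsilon^\beta)$, and each coefficient of $\chi$ is bounded. Hence $\hat\beta\ge\beta$.

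If $A$ is invertible, then also $\psi_\varepsilon(tv)=\hat\psi_\varepsilon(t\hat\chi(v))$, where $\hat\chi=-A(\hat\psi_\varepsilon(t\hat\chi),\varepsilon,t\hat\chi)^{-1}v$. The same argument gives the reverse inequalities.

(ii) The set $\psi_\varepsilon(\{|u|<|\varepsilon|^\gamma\})$ is connected and open. It is closed in $\{|F|<|\varepsilon|^\gamma\}$, where it is defined by $\psi_\varepsilon(F(y,\varepsilon))=y$. So it is the component in question. On it, $\mathcal F=0$ reads
$$u=-A(\psi_\varepsilon(u),\varepsilon,w)\,w.$$
By Lemma 1 and Cauchy's estimate, the right side has size $O(|\varepsilon|^{\gamma'})$ and $u$-derivative $O(|\varepsilon|^{\gamma'-\gamma})$ on $|u|\le|\varepsilon|^\gamma$. The contraction principle gives all the claims. ∎

Call $v\in\mathbb R^d$ *generic* if $|\hat\psi_k(v)|\asymp|\varepsilon|^{-\hat a_k}$ for every $k$. This excludes only countably many proper algebraic subsets. We use the same term for the series $\psi$.

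**Lemma 3.** *Fix a complete unfolding, a generic $v$ and a small $t_0>0$. For $\varepsilon>0$, let $\rho(\varepsilon)$ be the supremum of the $t\le t_0$ such that $\zeta\mapsto\hat\psi_\varepsilon(\zeta v)$ extends to a holomorphic map $\{|\zeta|<t\}\to\mathcal U$. Then $\theta\in\mathbb Q$ and $\rho(\varepsilon)\asymp\varepsilon^\theta$.*

*Proof.* We use two standard facts about the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets [14].

- The connected components of the members of a definable family form a definable family.
- A positive definable function of $\varepsilon>0$ is asymptotic, as $\varepsilon\to0$, to $c\varepsilon^\gamma$ with $c>0$ and $\gamma\in\mathbb Q$.

Let $\Gamma$ be the component of the origin in
$$\{(y,\zeta)\in\mathcal U\times\{|\zeta|<t\}:\ \mathcal F(y,\varepsilon,\zeta v)=0,\ \det\partial_y\mathcal F(y,\varepsilon,\zeta v)\ne0\}.$$
We claim that the extension exists if and only if $\Gamma$ projects injectively to the disc, with image containing a punctured neighbourhood of every point.

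Suppose the extension exists. Remove from its graph the discrete set where the determinant vanishes. What remains is connected, and is open and closed in the displayed set, so it equals $\Gamma$.

Conversely, the inverse of the projection is holomorphic and bounded, so its isolated singularities are removable. Its values lie in $\mathcal U$ by the maximum principle. This proves the claim.

The condition in the claim is first-order, so $\rho$ is definable and $\rho\sim c\varepsilon^\gamma$ with $\gamma\in\mathbb Q$. Lemma 2(ii) gives $\gamma\le\theta$. Cauchy's estimates and genericity give $\hat a_k\le k\gamma$, so $\theta\le\gamma$ by Lemma 2(i). ∎

The last lemma makes the criterion finite.

**Lemma 4.** *Let $s\ge1$ be an integer and put $\ell=(d+1)s^d$. If $\theta<s$, then*
$$\theta\le s-\frac1{(s+1)\ell^2}.$$

*Proof.* **Step 1.** *If $\tilde F-F=O(|y|^{s+1})$ and $\theta(F)\le s-\delta$ with $\delta>0$, then $\theta(\tilde F)\le s-\delta/(s+1)$.*

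Put $t=|\varepsilon|^{s-\delta/(s+1)}$. If $\psi_k\ne0$, the integer $j=ks-a_k$ is at least $\max(1,k\delta)$. So the degree-$k$ coefficients of $\psi_\varepsilon(tv)$ vanish in $\varepsilon$ to order at least
$$j-\frac{k\delta}{s+1}\ge\frac{js}{s+1}\ge\frac s{s+1}.$$
Thus every coefficient of $(\tilde F-F)(\psi_\varepsilon(tv),\varepsilon)$ is $O(\varepsilon^s)$.

It follows that $\tilde F(\psi_\varepsilon(tv),\varepsilon)=t\chi(v)$, where $\chi=v+O(|v|^2)$ is $N$-bounded for every $N$. The same boundedness then holds for $\tilde\psi_\varepsilon(tv)=\psi_\varepsilon(t\chi^{-1}(v))$.

**Step 2.** *If $F$ is a polynomial in $y$ of degree at most $s$, and $\theta<s$, then $\theta\le s-\ell^{-2}$.*

Let $\mathbb K$ be the field of meromorphic germs in $\varepsilon$. We have
$$\binom{\ell+d+1}{d+1}=(s^d+1)\binom{\ell+d}{d}>\binom{s\ell+d}{d}.$$
So for each $i$, a dimension count gives a nonzero $Q_i\in\mathbb K[u,Y]$ of degree at most $\ell$ with $Q_i(F(y),y_i)=0$.

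Choose a generic $v$ such that no $Q_i(\varepsilon^s\zeta v,Y)$ vanishes identically. Let $f(\zeta)$ be a component of $\psi_\varepsilon(\varepsilon^s\zeta v)$. Passing to an irreducible factor, we obtain $Q(\zeta,f(\zeta))=0$, with $Q\in\mathbb K[\zeta,Y]$ irreducible of degree at most $\ell$.

Consider the three polynomials in $\zeta$
$$\operatorname{Res}_Y(Q,\partial_YQ),\qquad Q(\zeta,1),\qquad Q(\zeta,2).$$
They are nonzero, because $Q$ is irreducible and $f(0)=0$. Their degrees are at most $\ell^2$. By the Newton–Puiseux theorem, each nonzero root has size $\asymp|\varepsilon|^{a/e}$, with $a\in\mathbb Z$ and $1\le e\le\ell^2$. Hence, for small $\varepsilon$, they have no roots in an annulus
$$K<|\zeta|<c|\varepsilon|^{-1/\ell^2}.$$

By Lemma 1, $f$ is holomorphic and $|f|<1$ on $|\zeta|\le2K$ for small $\varepsilon$. Over the annulus, the curve $Q=0$ is a finite unramified covering. The function $f$ is a section over $K<|\zeta|<2K$. This subannulus carries the whole fundamental group, so the section extends to the annulus.

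Thus $f$ is holomorphic on $|\zeta|<c|\varepsilon|^{-1/\ell^2}$, vanishes at $0$, and omits the values $1$ and $2$. By Schottky's theorem, it is bounded by an absolute constant on the disc of half that radius. Cauchy's estimates, applied to all components, give $ks-a_k\ge k/\ell^2$.

**Step 3.** Let $F_s$ be the Taylor polynomial of $F$ of degree $s$ in $y$. Step 1 gives $\theta(F_s)<s$. Step 2 gives $\theta(F_s)\le s-\ell^{-2}$. Step 1, applied from $F_s$ back to $F$, finishes the proof. ∎

## 4. Proof of Theorem 1

**Hamiltonian remainders give a complete unfolding.** Add $wR$ to $Z$, and differentiate the period map in $w$ at $\varepsilon=w=0$, $x=x^*(0)$. The variational equations give the following.

- $R=p_i$ changes $q_i(T)$ by $T$, and changes nothing else.
- $R=\sin(q_j-q_j^*(0))$, with $j\ge2$, changes $p_j(T)$ by $-T$. It leaves the other actions and $z$ unchanged.
- Put $\zeta_j=\xi_j+i\eta_j$. For $c\in\mathbb C$ and $l\in\mathbb Z$, the function $R=\operatorname{Re}(\bar c\,e^{ilq_1}\zeta_j)$ changes only $\zeta_j(T)$, by
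$$-ic\,e^{-i\Omega_jT}\int_0^Te^{i(\Omega_j-l\omega)t}\,dt .$$
Choose $l$ so that this Fourier coefficient is nonzero, and take $c=1$ and $c=i$.

These $d$ functions $R_1,\dots,R_d$ give an invertible block triangular matrix. So $Z+\sum w_iR_i$ defines a complete unfolding of $F$.

This also justifies the decomposition in Section 1. Suppose an analytic curve starting on the torus satisfies $\Upsilon_H(x^*(\varepsilon),\varepsilon)=O(\varepsilon^s)$. The implicit function theorem gives $w(\varepsilon)=O(\varepsilon^s)$ such that $x^*$ is an exact orbit of $Z=H+\sum w_i(\varepsilon)R_i$. No normal form is needed.

**(b)⇒(a), and the estimates.** Apply Lemma 2(ii) to $Z+wR$, with $\theta<\gamma<\gamma'<s$. The function $y(\varepsilon,\mu)=\hat\psi_\varepsilon(\mu\varepsilon^s)$ is holomorphic and bounded for $0<|\varepsilon|<\varepsilon_0$ and $|\mu|<2$. Hence it extends across $\varepsilon=0$.

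By Lemma 2(i), its Taylor coefficients in $\mu$ are divisible by $\varepsilon^\beta$, so $y=O(\varepsilon^\beta)$. These coefficients are real for real $\varepsilon$. Uniqueness and nondegeneracy come from Lemma 2(ii).

For $R=\sum v_iR_i$ with $v$ generic, the coefficient of $\varepsilon^\beta$ in $y$ is a nonzero function of $\mu$. So a real multiple of this $R$ attains the exponent $\beta$.

**(a)⇒(b).** Suppose $\theta\ge s$. Lemma 3 gives $\rho(\varepsilon)\le K\varepsilon^s$. For $R=2K\sum v_iR_i$, a branch as in the definition would give $\rho(\varepsilon)\ge2K\varepsilon^s$, a contradiction.

When $\theta>s$, the failure is already visible for real $\mu$. Some $\hat a_k$ exceeds $ks$, so $\partial_\mu^kx(\varepsilon,0)$ is unbounded.

**(b)⇒(d)⇒(c)⇒(b).** We have $N_*=s(s+1)\ell^2$. If (b) holds, Lemma 4 gives
$$(1+1/N_*)\theta_{N_*}<\theta+s/N_*\le s.$$
Clearly (d) implies (c). Lemma 1 with $\nu=0$ shows that (c) implies (b).

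**The remaining claims.** Rationality is Lemma 3. Under (T) and (M), the functions $q$, $\nabla h$ and $\Phi_g^T(z)-z$ are local coordinates on the section, where $\Phi_g^t$ is the flow of $g$. In these coordinates $\Upsilon_Z(\cdot,0)$ is affine, so $\partial_y^2F=O(\varepsilon)$. Also $\kappa\ge1$, because $M(0)$ is singular. So Lemma 1 applies with $\nu=1$. Sharpness is shown in the next section. ∎

## 5. The effective potential, sharpness, and a counterexample

### The reduction

Assume (T) and (M), and allow $n_2\le\infty$. Write Hamilton's equations as $J\dot X+\nabla H(X)=0$, where $X=(\varphi,I,z)$ and $J$ is the standard symplectic matrix. Let $\langle\cdot\rangle$ denote the time average.

Consider loops of Sobolev class $H^1$ with
$$\varphi(t)=\sigma+\omega\mathbf kt+\tilde\varphi(t),\qquad\langle\tilde\varphi\rangle=0.$$
Let $\Pi$ be the $L^2$-orthogonal projection onto the constants in the $\varphi$-component, and put $\Pi'=1-\Pi$.

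At $\varepsilon=0$, the linearization of $\Pi'(J\dot X+\nabla H)=0$ is
$$(\tilde\varphi,\delta I,\delta z)\mapsto\big(\delta\dot I,\ C\,\delta I-\dot{\tilde\varphi},\ (J\partial_t+\Omega)\delta z\big).$$
By Fourier series, (T) and (M) make this an isomorphism $\Pi'H^1\to\Pi'L^2$. The implicit function theorem gives a locally unique solution $X_\sigma$, analytic in $\sigma$, in $\varepsilon$, and in any further small parameters. Along $X_\sigma$ define
$$W(\sigma,\varepsilon)=\langle H-I\cdot\dot\varphi-\eta\cdot\dot\xi\rangle .$$

The action is stationary in the $\Pi'$ directions. Therefore
$$\nabla W=\Pi(J\dot X_\sigma+\nabla H),\qquad \partial_wW=\langle\partial_wH\rangle\ \text{ for any parameter }w.\tag{3}$$
A $T$-periodic solution that stays close to the torus is $H^1$-close to an unperturbed one. So these solutions are exactly the $X_\sigma$ with $\nabla W=0$.

By uniqueness and time translation, $W(\sigma+t\mathbf k,\varepsilon)=W(\sigma,\varepsilon)$. Thus $W$ depends only on the mean slow angles, which we again call $q$. It is constant at $\varepsilon=0$.

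By (3), the remainders $\sin(q_j-q_j^*(0))$ give a complete unfolding of $\nabla_qW$. Hence **Theorem 1 holds with $\nabla_qW$ in place of $\Upsilon$ and $d=n_1-1$, also when $n_2=\infty$.** In (2) one may then take any $\nu$ with $\nabla_qW=O(\varepsilon^\nu)$.

For finite $n_2$ the two maps have the same $\theta_N$. Indeed, the section point of a periodic orbit and its mean slow angles are analytic functions of each other and of $(\varepsilon,w)$. So for any Hamiltonian unfolding and bounded $t$, one of the two series $\hat\psi_\varepsilon(tv)$ is $N$-bounded exactly when the other is. Now apply Lemma 2(i) to an unfolding that is complete for each map in turn.

A useful special case is
$$\partial_{q_j}W=\varepsilon^{k_j}f_j(q,\varepsilon),\qquad f\text{ analytic},\qquad \partial_qf(q^*(0),0)\text{ invertible}.\tag{4}$$
Here $\psi_\varepsilon(u)$ is an analytic function of $\varepsilon$ and of the variables $\varepsilon^{-k_j}u_j$, with invertible linear part in the latter. Hence $\theta=\kappa=\max_jk_j$.

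### Sharpness of (2)

Take $n_1=2$, $n_2=1$, integers $\kappa,N\ge1$, and
$$Z=p_1+\tfrac12(p_1^2+p_2^2)+\tfrac{\sqrt2}2|z|^2+\frac{\varepsilon^\kappa}{2}\sin^2q_2+\frac{\varepsilon}{N+2}\sin^{N+2}q_2,\qquad x^*=0.\tag{5}$$
Here $W$ is the sum of the last two terms. Use the complete unfolding $w\sin q_2$ and the coordinate $Y=\sin q_2$. The equation for periodic orbits becomes
$$\varepsilon^\kappa Y+\varepsilon Y^{N+1}+w=0.$$
Thus $Y=-\varepsilon^{-\kappa}w+O(w^{N+1})$, and $\theta_N=\kappa$.

The scaling $Y=\varepsilon^{(\kappa-1)/N}X$, $w=\varepsilon^{\kappa+(\kappa-1)/N}v$ gives $X+X^{N+1}+v=0$. Its solution $X(v)$ is not a polynomial, so it has infinitely many nonzero Taylor coefficients. Hence
$$\theta=\kappa+(\kappa-1)/N,$$
and the upper bound in (2) is attained.

For odd $N$, the orbit actually disappears when the criterion fails. Let $s\le\theta$, $R=2\sin q_2$ and $0<\varepsilon<1$. Then $v\ge2$, while $X+X^{N+1}\ge-1$ for real $X$. So $\dot p_2<0$ throughout $|q_2|<\pi/2$, and this region contains no periodic orbit of any period.

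### A counterexample to Theorem 2.1 of [1]

Take $N=1$, $\kappa=r=2$ and $R=2\sin q_2$ in (5). The twist condition and both Melnikov conditions hold, with $\omega=1$ and $\Omega=\sqrt2$. The Hamiltonian is already in the normal form of [1], since all the generating functions vanish. Also $\Upsilon_H(x^*,\varepsilon)=O(\varepsilon^3)$.

With $c=\cos\varepsilon T-1$, the block called $N_{11}$ in [1] is
$$\begin{pmatrix}0&T&0\\ c&0&\varepsilon^{-1}\sin\varepsilon T\\ -\varepsilon\sin\varepsilon T&0&c\end{pmatrix}.$$
Its characteristic equation is $\lambda^3=c(\lambda^2+T\lambda+2T)$, so all its eigenvalues have size $\asymp|\varepsilon|^{2/3}$. The hypothesis $2\alpha<r+1$ therefore holds. But $s=\theta=3$, and we have just seen that no periodic orbit exists near $x^*$.

## 6. Proof of Theorem 2

The hypothesis on $\Omega_j+\Omega_l$ implies (M), by taking $j=l$.

**The normal spectrum.** The monodromy $\mathcal M$ is $O(\varepsilon)$-close in norm to
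$$\begin{pmatrix}1&TC\\0&1\end{pmatrix}\oplus e^{TJ\Omega}.$$
The spectrum of this operator consists of three disjoint compact sets: $\{1\}$, the closure of $\{e^{i\Omega_jT}\}$, and its complex conjugate.

On the spectral subspaces of the last two sets, the Hermitian form $i(Jv,v)$ equals $\mp|v|^2$. Riesz projections are norm-continuous, so the form stays uniformly definite on the corresponding subspaces of $\mathcal M$. Since $\mathcal M$ preserves the form, it is similar to a unitary operator there. This is Krein's argument.

It remains to study the $2n_1$-dimensional spectral subspace $\mathcal E$ of the multipliers near 1.

**An exact matrix equation for the small exponents.** Put
$$\mathcal L(\lambda)=H''(X_\sigma)+J(\partial_t+\lambda):H^1\to L^2,$$
acting on periodic functions. For small $\varepsilon$ and $|\lambda|\le\tau_0$, the operator $\Pi'\mathcal L\Pi'$ is invertible. Define the $n_1\times n_1$ matrix
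$$D(\lambda)=\Pi\mathcal L\Pi-\Pi\mathcal L\Pi'(\Pi'\mathcal L\Pi')^{-1}\Pi'\mathcal L\Pi .$$
It is analytic in all variables, is Hermitian for imaginary $\lambda$, and satisfies $D(\lambda)^{\mathsf T}=D(-\lambda)$.

Differentiating (3) and the equation for $X_\sigma$ in $\sigma$ gives $D(0)=B:=\nabla^2W$. At $\varepsilon=0$, direct elimination gives $D=\lambda^2C^{-1}$. Hence
$$D(\lambda)=B+\lambda G+\lambda^2C^{-1}+O(\varepsilon\lambda^2),\qquad B,G=O(\varepsilon),\qquad G^{\mathsf T}=-G.\tag{6}$$

Now let $\sigma$ be critical. Call two holomorphic operator families equivalent if, after adding identity blocks, they differ by invertible holomorphic factors on the two sides. Block elimination shows that $\mathcal L(\lambda)$ is equivalent to $D(\lambda)$.

It is also equivalent to the map $w\mapsto(\mathcal Lw,\ w(T)-w(0))$ on nonperiodic functions. In the coordinates $(\mathcal Lw,w(0))$ this map is triangular, with diagonal blocks $1$ and $e^{-\lambda T}\mathcal M-1$.

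So the matrices $D(\lambda)$ and $(\mathcal M-e^{\lambda T})|_{\mathcal E}$ are equivalent. Their kernels have equal dimension. Their determinants vanish to equal order, since this order is the length of the cokernel over the ring of holomorphic germs.

By Rouché's theorem, $\det D$ has $2n_1$ zeros in $|\lambda|<\tau_0$. Since $\det D$ is even, exactly $2n_u$ of them lie off the imaginary axis.

**(a)** Assume $C>0$; otherwise replace $D$ by $-D$. By Rellich's theorem [15, Ch. II, §6], the Hermitian family $D(i\tau)$ has real-analytic eigenvalues $b_j(\tau)$ and analytic unit eigenvectors. By (6), $b_j(\pm\tau_0)<0$ for small $\varepsilon$.

Each of the $n_1-m$ branches with $b_j(0)\ge0$ therefore has at least two zeros, counted with multiplicity. Hence $n_u\le m$. A global minimum of $\varsigma W$ has $m=0$.

If $m=0$, the total count forces every branch to have exactly two zeros. If the orbit is also nondegenerate, $n_1-1$ branches are positive at $0$, and each has one simple zero on either side. The remaining branch has a double zero at $0$, because $\det D$ is even.

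At each nonzero root, the order of $\det D$ thus equals $\dim\ker D$. The corresponding multipliers are semisimple, and the orbit is linearly stable.

**(b)** We prove more: $n_u=m$ whenever
$$|(Ga,a)|\le K|a|\,|Ba|\qquad(a\in\mathbb C^{n_1}),\tag{7}$$
with $K$ independent of $\varepsilon$.

Let $b(\tau)$ be a branch, with unit eigenvector $a(\tau)$. By (6),
$$|Ba|\le|b|+O(|\varepsilon\tau|+\tau^2),\qquad b'=i(Ga,a)-2\tau(C^{-1}a,a)+O(\varepsilon\tau).$$
For $\tau_0$ and $\varepsilon$ small, there is therefore $c>0$ such that
$$\pm b'(\tau)\le K|b(\tau)|-c|\tau|\qquad(0\le\pm\tau\le\tau_0).$$
So every zero $\tau\ne0$ is simple, and $b$ changes there from positive to negative as $|\tau|$ increases. There are three cases.

- If $b(0)<0$, the branch has no zeros.
- If $b(0)>0$, it has exactly two.
- If $b(0)=0$, the inequalities give $b'(0)=0$ and $b''(0)\le-c$. The branch has a double zero at $0$ and no other zero.

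Exactly $2(n_1-m)$ zeros lie on the imaginary axis, so $n_u=m$.

For reversible $H$, uniqueness of $X_\sigma$ gives $W(-\sigma)=W(\sigma)$ and $D(\lambda;-\sigma)=D(-\lambda;\sigma)$. So every $\sigma\in\{0,\pi\}^{n_1}$ is critical and has $G=0$, and (7) holds.

**(c)** By Theorem 1, $\nabla_q^2W$ stays invertible along the branch $0\le\mu\le1$. Its index is therefore constant.

**(d)** The same $\sigma$ is critical for $Z$ and for $H$. The two loops differ by $O(\varepsilon^s)$, and so do the two Hessians $\nabla_q^2W$. For $Z$, the eigenvalue of smallest modulus has size $\asymp|\varepsilon|^\kappa$. If $\kappa<s$, the indices agree, and (b) applies.

If $\kappa\ge s$, take $R=\pm K\sum_{j\ge2}(1-\cos(q_j-q_j^*(0)))$. By (3), this changes the Hessian by $\pm K\varepsilon^s(1+O(\varepsilon))$. For large $K$ the two signs give different indices, and hence different $n_u$. ∎

**Simple multipliers without sign conditions.** Let $n_2<\infty$, and drop all twist, Melnikov and sign conditions. Let $\mathcal P(x,\varepsilon)$ be the linearized isoenergetic return map. Suppose its eigenvalues at $x^*$, for the Hamiltonian $Z$, are simple for $\varepsilon\ne0$.

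Each eigenpair $(\varrho,v)$ can be chosen analytic in a root of $\varepsilon$, with one component $v_i$ equal to 1. Append the equations $(\mathcal P-\varrho)v=0$ and $v_i=1$ to $\Upsilon_Z=0$. Let $\theta'$ be the largest threshold of these extended systems, measured in powers of $\varepsilon$. *If $\theta'<r+1$, the return map of the true orbit also has simple eigenvalues, and the same number of them lie on the unit circle.*

Indeed, the extended Jacobian is invertible exactly when $\partial_x\Upsilon$ is invertible and $\varrho$ is simple. Lemma 2(ii) therefore continues each eigenvalue as a simple one along $0\le\mu\le1$. By the symmetry $\varrho\mapsto1/\bar\varrho$, a simple eigenvalue of a real symplectic matrix cannot enter or leave the unit circle.

## 7. Proof of Theorem 3

Use action-angle variables at the excited sites. The chain then has the form (1), with $\Omega_j=1$ and $C$ a multiple of the identity of sign $\varsigma$. So Theorem 2 applies. Put $\phi_j=\sigma_{j+1}-\sigma_j$.

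**The gradient of $W$.** We claim that
$$\partial_{\phi_j}W=\varepsilon^{L_j}\big(f_{L_j}(\phi_j)+O(\varepsilon)\big),\tag{8}$$
with a remainder analytic in all the phases and in $\varepsilon$.

Give each bond $b$ between the first and last excited sites its own coupling $\varepsilon_b$. Give all other bonds one further common coupling.

If a bond in the $j$-th gap is switched off, the chain splits in two. Then $W$ is the sum of the potentials of the two halves, and each is invariant under a common shift of its own phases. So $\partial_{\phi_j}W=0$. It follows that $\partial_{\phi_j}W$ is divisible by the product of the $L_j$ couplings in that gap.

It remains to evaluate the quotient at zero coupling. Switch off all bonds outside the gap, and label its sites $0,\dots,L$. Give the first $L-1$ bonds the coupling $\varepsilon$, and differentiate in the last coupling $\varepsilon_b$ at $\varepsilon_b=0$. By (3),
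$$\partial_{\varepsilon_b}W=\tfrac12\langle(u_L-u_{L-1})^2\rangle.$$
Here $u_L=U(\omega t+\sigma_{j+1})$, and $u_{L-1}$ does not depend on $\sigma_{j+1}$. Hence
$$\partial_{\phi_j}\partial_{\varepsilon_b}W=-\langle U'(\omega t+\sigma_{j+1})\,u_{L-1}\rangle.\tag{9}$$

The unexcited sites of $X_\sigma$ satisfy their equations of motion exactly. The operator $1+\partial_t^2$ is invertible on $T$-periodic functions. Absorbing the small nonlinear terms gives, in the supremum norm,
$$\|u_l\|\le K|\varepsilon|(\|u_{l-1}\|+\|u_{l+1}\|)\qquad(0<l<L),$$
with the last term absent for $l=L-1$. Descending induction gives $\|u_l\|\le K'|\varepsilon|\,\|u_{l-1}\|$, so $u_l=O(\varepsilon^l)$.

Therefore $(1+\partial_t^2)u_l=\varepsilon u_{l-1}+O(\varepsilon^{l+1})$. Since $u_0=U(\omega t+\sigma_j)+O(\varepsilon)$, we get
$$u_{L-1}=\varepsilon^{L-1}(1+\partial_t^2)^{1-L}U(\omega t+\sigma_j)+O(\varepsilon^L).$$
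This is the tail recursion of [8]. Inserting the Fourier series of $U$ in (9) proves (8).

**(a)** By (8), compactness and the implicit function theorem give the bijection. Formula (8) has the form (4), so $\theta=\kappa=\max L_j$.

Put $\Lambda=\operatorname{diag}(\varepsilon^{L_j})$ and $S=\operatorname{diag}(f'_{L_j}(\phi_j))$. By (8) and symmetry, the Hessian in the variables $\phi$ is
$$\mathcal B=\Lambda(S+O(\varepsilon))=(S+O(\varepsilon))\Lambda .$$
Its off-diagonal entries are thus $O(\varepsilon^{\max(L_i,L_j)+1})$. Consequently
$$|\Lambda|^{-1/2}\mathcal B|\Lambda|^{-1/2}=\operatorname{sgn}(\Lambda)S+O(\varepsilon),$$
and $m$ equals the number in the statement.

Next we check (7). Let $\Delta a=(a_{j+1}-a_j)_j$, so that $B=\Delta^{\mathsf T}\mathcal B\Delta$. Since $\Delta^{\mathsf T}$ is injective, $|Ba|\ge c|\Lambda\Delta a|$.

If a bond between the excited sites $i<l$ is switched off, $D(\lambda)$ is block diagonal and $G_{il}=0$. Thus $G_{il}=O(\varepsilon^{L_j})$ for every $i\le j<l$. Since $G$ is skew-symmetric,
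$$|(Ga,a)|\le2|a|\sum_{i<l}|G_{il}|\,|a_l-a_i|\le K|a|\,|\Lambda\Delta a|.$$
So (7) holds and $n_u=m$. Linear stability for $m=0$ is Theorem 2(a).

**(b)** The function $U$ is even, and $U'<0$ on $(0,\pi)$. So $U(\tau)$ is a strictly increasing function of $\cos\tau$. For $0<\phi<\pi$ this gives
$$f_1(\phi)=\frac1{2\pi}\int_0^\pi(-U'(\tau))\big(U(\tau-\phi)-U(\tau+\phi)\big)\,d\tau>0 .$$
Moreover, $f_1'(\phi)$ is the mean of $U'(\tau)U'(\tau-\phi)$. This is positive at $\phi=0$ and negative at $\phi=\pi$.

The odd functions $\tilde f_L=(-1)^{L-1}f_L$ vanish at $0$ and $\pi$, and satisfy
$$(-\omega^2\partial_\phi^2-1)\tilde f_{L+1}=\tilde f_L.$$
The Dirichlet Green function of this operator on $(0,\pi)$ is
$$\frac{\sin(\phi_</\omega)\,\sin((\pi-\phi_>)/\omega)}{\omega\sin(\pi/\omega)},$$
where $\phi_<$ and $\phi_>$ are the smaller and larger arguments. For $\omega>1$ it is positive, with positive inward derivatives at both endpoints. By induction, $\tilde f_L>0$ on $(0,\pi)$, and its zeros at $0$ and $\pi$ are simple.

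**(c)** Divide $f_L$ by its $k_*$-th Fourier coefficient. By dominated convergence, the quotient tends to $\sin k_*\phi$ in $C^1$ as $L\to\infty$. This gives the statement about the zeros.

For the Morse potential $V=\frac12(1-e^{-u})^2$, the energy is $(1-\omega^2)/2$, so $\varsigma=-1$. The oscillation is
$$U(\tau)=\log\frac{1+\sqrt{1-\omega^2}\cos\tau}{\omega^2}.$$
Take $\omega=3/5$. Then $2/\omega\notin\mathbb Z$, $|c_k|=2^{1-k}/k$ for $k\ge1$, and $k_*=2$.

For large odd $L$, the zeros of $f_L$ near $\pm\pi/2$ have $f_L'<0$. By (a), for small $\varepsilon>0$ they give linearly stable multibreathers, with any number of excited sites. ∎
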